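\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}

\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\les}{\lessapprox}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Op}{Op}

\newtheorem{lemma}{Lemma}[section]
\newtheorem*{main}{Main Theorem}
\numberwithin{equation}{section}

\title{The Low Density Limit of a Random Schr\"odinger Equation
without Diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Eng and Erd\H os. In the
Boltzmann--Grad limit, the expected Husimi function of a quantum particle among
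random obstacles converges, at every macroscopic time, to the solution of the
linear Boltzmann equation with the full quantum cross section. The proof does not
expand in collisions. It compares the wave near one obstacle with the wave that
would be there if this obstacle were absent.
\end{abstract}

\section{The Model and the Result}

A quantum particle in a dilute gas of fixed impurities should behave, on the scale
of its mean free path, like a classical random flight. The jumps of the flight should
be governed by the quantum cross section of a single impurity. Eng and Erd\H os
\cite{EE} proved this for all macroscopic times by a detailed analysis of Feynman
diagrams. The purpose of this paper is to prove their theorem without diagrams. We
first describe the model.

Let $x_1,\dots,x_N$ be independent and uniformly distributed in
$\Lambda_L=[-L/2,L/2)^3$. The Hamiltonian is
\[
  H_{N,L}=H_0+\sum_{\alpha=1}^N V_0(x-x_\alpha),\qquad H_0=-\tfrac12\Delta ,
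\]
with periodic boundary conditions and with $V_0$ periodized. We first let
$N,L\to\infty$ with $N/L^3\to\varrho$. Then we let $\ep\to0$ in the scaling
\[
  \varrho=\varrho_0\ep,\qquad (X,T)=(\ep x,\ep t),
\]
where $\varrho_0>0$ is fixed. The initial state is the restriction to $\Lambda_L$ of
\[
  \psi_0(x)=\ep^{3/2}h(\ep x)e^{iu_0\cdot x},\qquad u_0\in\R^3,\quad \|h\|_2=1 .
\]
Its evolution under $H_{N,L}$, extended by zero outside $\Lambda_L$, is denoted by
$\psi_t^{N,L}$.

All integrals are taken with Lebesgue measure, and $\hat f(p)=\int e^{-ip\cdot x}f(x)\,dx$.
The macroscopic Wigner transform is
\[
  W^\ep_\psi(X,V)=\frac1{(2\pi\ep)^{3}}\int
  \overline{\psi\Big(\frac X\ep+\frac z2\Big)}\,\psi\Big(\frac X\ep-\frac z2\Big)
  e^{iV\cdot z}\,dz .
\]
The Husimi function $H^{(\ep,\mu)}_\psi$ is the convolution of $W_\psi^\ep$ with the centered
Gaussian of variance $\ep^{2\mu}/2$ in each of the six variables. For
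$0<\mu\le\frac12$ it is nonnegative and has integral $\|\psi\|_2^2$.

Let $\varphi_p$ solve the Lippmann--Schwinger equation
$\varphi_p=e^{ip\cdot x}-(H_0-p^2/2-i0)^{-1}V_0\varphi_p$. The scattering amplitude and the
differential cross section are
\begin{equation}\label{cross}
  T_{\rm scat}(q,p)=(2\pi)^{-3/2}\,\widehat{V_0\varphi_p}(q),\qquad
  \sigma(q,p)=4\pi\,\delta(q^2-p^2)\,|T_{\rm scat}(q,p)|^2 .
\end{equation}
These are the quantities of \cite{EE}, where the factors of $2\pi$ are absorbed in
the measure. For radial $V_0$, the reflection exchanging $p$ and $q$ shows that
$\sigma$ is symmetric. The linear Boltzmann equation is
\begin{equation}\label{boltz}
  \partial_TF_T+V\cdot\nabla_XF_T
  =\varrho_0\int\sigma(U,V)\,\big[F_T(X,U)-F_T(X,V)\big]\,dU .
\end{equation}
Its solution with initial datum $F_0=|h(X)|^2\delta(V-u_0)$ is a probability measure,
namely the law of a random flight with constant speed $|u_0|$. If $u_0=0$ the collision
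rate vanishes and $F_T=F_0$.

With $\la x\ra=(1+x^2)^{1/2}$, we assume that $V_0$ is real, continuous and radial, that $h$
lies in the Sobolev space $H^2(\R^3)$, and that
\begin{equation}\label{hyp}
  |V_0(x)|\le\lambda\la x\ra^{-9},\qquad |\hat h(p)|\le C\la p\ra^{-2}.
\end{equation}

\begin{main}
There is an absolute constant $\lambda_*>0$ such that the following holds under the
above assumptions with $\lambda\le\lambda_*$. For all $\varrho_0>0$, $u_0\in\R^3$,
$0<\mu\le\frac12$ and $T>0$, and every bounded continuous $J$ on $\R^6$,
\[
  \lim_{\ep\to0}\ \lim_{L\to\infty}\ \int J(X,V)\,
  \bE H^{(\ep,\mu)}_{\psi^{N,L}_{T/\ep}}(X,V)\,dX\,dV=\int J\,dF_T .
\]
\end{main}

In \cite{EE} it is assumed that $\lambda_0=\|\la x\ra^{50}\la\nabla\ra^{50}V_0\|_2$ is small, that
$\|\la x\ra^{30}\la\nabla\ra^{30}h\|_2$ is finite, and that $\mu$ is small. These conditions imply
ours with $\lambda=C\lambda_0$. Indeed, $\la\nabla\ra^{-50}$ has a bounded, exponentially
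decaying kernel, and $\la\nabla\ra^{30}h\in L^1\cap L^2$. So the Main Theorem contains the
theorem of \cite{EE}.

The corresponding limit for the classical Lorentz gas is due to Gallavotti \cite{Ga},
Spohn \cite{Sp2}, and Boldrighini, Bunimovich and Sinai \cite{BBS}. In the quantum weak
coupling limit, the Boltzmann equation was derived by Spohn \cite{Sp} for short times
and by Erd\H os and Yau \cite{EY} for all times. Hern\'andez \cite{He} later gave a
derivation by wave packets. For the low density limit we know of two proofs, that of
\cite{EE} and that of Mikkelsen \cite{Mi}. The latter treats nonnegative potentials and
a much larger class of initial data, which we do not attempt to cover. Both proofs
truncate a Duhamel expansion by stopping rules and estimate its crossing and
recollision terms case by case.

Our starting point is that the commutator of one obstacle with a macroscopic
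observable is localized at that obstacle. Hence the Heisenberg equation involves the
wave only near the obstacles. We show that near an obstacle the wave is obtained
by one-body scattering from the wave in the environment without this obstacle.
For a Poisson process the latter environment has the original law. The Heisenberg
equation therefore closes, and its limit is \eqref{boltz}. The one-body description
is justified by a local law: near a given point, the resolvent at distance
$\ep$ from the real axis is close to the free resolvent. This estimate replaces all the
diagrams.

Several of the ideas come from elsewhere. Describing the field incident on a scatterer
by removing the scatterer goes back to Foldy \cite{Fo}. The plan of the proof of the
local law is that of Black, Drogin and Hern\'andez \cite{BDH1,BDH2} for the Gaussian
Anderson model at weak coupling, which is the work closest to ours in method. They
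prove $\ell^p\to\ell^q$ resolvent bounds perturbatively, control fluctuations by the
Poincar\'e inequality and an $\ell^4$ bound, and solve a self-consistent equation for the
mean. Our perturbation formula \eqref{kato} is that of Kato \cite{Ka}.
Lemma~\ref{L:matrix} is a Poisson version of the bounds on random submatrices of
Rudelson and Vershynin \cite{RV} and Tropp \cite{Tr}. No result of these papers is used in
the proof. What we add is the treatment of obstacles whose strength does not vanish
with $\ep$, and the passage from the local law to the Boltzmann equation at a fixed time.

\section{Preliminaries}

\subsection{Notation and standard facts}

We write $\|\cdot\|$ for the $L^2$ norm and the operator norm, $\|\cdot\|_\HS$ for the
Hilbert--Schmidt norm, and $\|\cdot\|_{p\to q}$ for the $L^p\to L^q$ norm. Scalar products are
antilinear in the first argument. Let $P=-i\nabla$, $e_p=e^{ip\cdot x}$,
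$U_yf=f(\cdot-y)$ and $E_0=u_0^2/2$. Set
\[
  w(x)=\la x\ra^{-4},\qquad v=V_0/w^2,\qquad\text{so that}\quad |v|\le\lambda\la x\ra^{-1}.
\]
The translates of $w,v,V_0$ by $y$ are $w_y,v_y,V_y$.

The letter $K$ denotes absolute constants. Constants $C$ may depend on the fixed data, on $T$,
on test functions and on an exponent $\kappa$. They never depend on $\ep$, on the energy $E$ or on
the obstacles. Throughout, $\ep$ is small. We write $a\les b$ if
$a\le C\ep^{-\kappa}b$ for every $\kappa>0$. An event is \emph{negligible} if its probability is at
most $C\ep^{100}$.

Let $\omega$ be a Poisson process on $\R^3$ of intensity $\varrho$. We use the Mecke formula and the
Poincar\'e inequality \cite[Chapters 4 and 18]{LP}:
\begin{align}
  \bE\sum_{y\in\omega}f(y,\omega)&=\varrho\int\bE f(y,\omega\cup\{y\})\,dy ,\label{mecke}\\
  \bE\|F-\bE F\|^2&\le\varrho\int\bE\|F(\omega\cup\{y\})-F(\omega)\|^2\,dy .\label{poinc}
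\end{align}
Here $f$ is nonnegative or absolutely integrable, and $F$ is square integrable with values
in a Hilbert space. If $0\le\phi\le1$ and $\varrho\int\phi\le\beta<1$, the exponential formula gives
$\bE\beta^{-\sum_{y\in\omega}\phi(y)}=\exp\big(\varrho\int(\beta^{-\phi}-1)\big)\le e$. Therefore
\begin{equation}\label{tail}
  \bP\Big(\sum_{y\in\omega}\phi(y)\ge s\Big)\le e\,\beta^s .
\end{equation}

The free resolvent $R(\zeta)=(H_0-\zeta)^{-1}$ is convolution with
\begin{equation}\label{kernel}
  \frac{e^{i\sqrt{2\zeta}\,|x|}}{2\pi|x|},\qquad \im\sqrt{2\zeta}>0 .
\end{equation}
The inequality of Kenig, Ruiz and Sogge \cite{KRS} in three dimensions states that
\begin{equation}\label{krs}
  \|R(\zeta)\|_{4/3\to4}\le K|\zeta|^{-1/4},\qquad \zeta\notin[0,\infty).
\end{equation}
For the resolvent $G$ of any self-adjoint operator at $\zeta$ we have the Ward identity
$G^*G=GG^*=\im G/\im\zeta$. Finally, $\int\|w_yf\|^2dy=\|w\|^2\|f\|^2$, and Plancherel's theorem
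in $y$ gives, for bounded $A$ and $k\in\R^3$,
\begin{equation}\label{avg}
  \int e^{ik\cdot y}\,U_y\,wAw\,U_y^*\,dy=e^{ik\cdot x/2}\,b(P)\,e^{ik\cdot x/2},\qquad
  b(p)=\la we_{p+k/2},A\,we_{p-k/2}\ra .
\end{equation}

\subsection{The infinite volume limit}

Define
\[
  V_\omega=\sum_{y\in\omega}V_y,\qquad \Gamma=\sum_{y\in\omega}w_y^2,\qquad H=H_0+V_\omega .
\]
Then $|V_\omega|\le\lambda\Gamma$, and $\Gamma(x)\le K\Gamma(x')$ if $|x-x'|\le1$. By \eqref{tail}, the
moments of $\Gamma(x)$ are bounded. By the Borel--Cantelli lemma at the lattice points, $\Gamma$
almost surely grows at most linearly. A Schr\"odinger operator with a continuous potential
bounded below by $-C\la x\ra^2$ is essentially self-adjoint on $C_c^\infty$
\cite[Theorem X.38 and its corollary]{RS}. Thus $H$ is self-adjoint on
$\{f\in L^2:Hf\in L^2\}\subset H^2_{\rm loc}$. Put $\psi_t=e^{-itH}\psi_0$.

\begin{lemma}\label{L:volume}
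For fixed $\ep$ and $t$, the limit $L\to\infty$ replaces $\psi_t^{N,L}$ by $\psi_t$ in
$\bE\int JH^{(\ep,\mu)}_{\psi_t^{N,L}}$.
\end{lemma}

\begin{proof}
Order the points of $\omega$ by their maximum norm. Let $L'$ be the side of the centered cube
whose boundary contains point number $N+1$. Given $L'$, the first $N$ points form an independent
uniform sample from this cube. After dilation by $L/L'$ they are the obstacles of $H_{N,L}$. By
the law of large numbers, $L/L'\to1$ almost surely. The periodic images contribute $O(NL^{-9})$
on compact sets, so the potential of $H_{N,L}$ converges locally uniformly to $V_\omega$.

Extend $H_{N,L}$ by zero to $L^2(\R^3)$. Then $H_{N,L}f\to Hf$ on the core $C_c^\infty$. This implies
strong convergence of the resolvents, and hence of the unitary groups
\cite[Theorem VIII.21]{RS}. So $\psi_t^{N,L}\to\psi_t$ in $L^2$ almost surely. The map
$\psi\mapsto\int JH_\psi^{(\ep,\mu)}$ is a bounded quadratic form, and dominated convergence applies.
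\end{proof}

From now on we work on $\R^3$. Since $\bE V_\omega(x)^2\le C\ep$ and $\|(H_0-E_0)\psi_0\|\le C\ep$, the
initial state lies in the domain of $H$ and
\begin{equation}\label{energy}
  \bE\|(H-E_0)\psi_0\|^2\le C\ep .
\end{equation}

\subsection{Adding one obstacle}

For $E\in\R$ let $z=E+i\ep$ and
\[
  G=(H-z)^{-1},\qquad G^{+y}=(H+V_y-z)^{-1},\qquad \psi_t^{+y}=e^{-it(H+V_y)}\psi_0 .
\]
Since $H$ is real, $G$ equals its transpose. The basic local objects are
\[
  Q=wGw,\qquad M=1-wG^{+0}wv,\qquad M_y(\omega)=U_yM(\omega-y)U_y^* .
\]
The resolvent identities $G^{+y}=G-G^{+y}V_yG=G-GV_yG^{+y}$ give
\begin{equation}\label{addone}
  M=(1+Qv)^{-1},\qquad w_yG^{+y}=M_yw_yG,\qquad G^{+y}=G-Gw_y\,v_yM_y\,w_yG .
\end{equation}
The counterparts of these objects in empty space are
\[
  Q_*=wR(E_0+i0)w,\qquad \Omega=(1+Q_*v)^{-1},\qquad \Omega_y=U_y\Omega U_y^* .
\]
By \eqref{kernel} we have $\|Q_*\|_\HS\le K$, so $\|\Omega\|\le2$ for small $\lambda_*$. Note that
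$\Omega we_p=w\varphi_p$ when $|p|=|u_0|$, and that
\begin{equation}\label{diff}
  M-\Omega=M(Q_*-Q)v\,\Omega .
\end{equation}

We need one more norm. For a Hilbert--Schmidt operator $Z$ let
\[
  \cN(Z)=\Big(\int\|w_yZ\|_\HS^4\,dy\Big)^{1/4}.
\]
In an orthonormal basis $(f_j)$ we have $\|w_yZ\|_\HS^2=\sum_j(w^2*|Zf_j|^2)(y)$. By Young's
inequality, the $j$-th term has $L^2(dy)$ norm at most $C\min(\|Zf_j\|_2,\|Zf_j\|_4)^2$. Hence
\begin{equation}\label{Nbound}
  \cN(Z)\le C\|Z\|_\HS,\qquad \cN(AZ)\le C\|A\|_{2\to4}\|Z\|_\HS .
\end{equation}

To see that $Gw$ is Hilbert--Schmidt, write
\begin{equation}\label{Y}
  Gw=R(-1)w+G\la x\ra^{-1}Y,\qquad Y=\la x\ra(z+1-V_\omega)R(-1)w .
\end{equation}
The kernel of $R(-1)$ is square integrable and decays exponentially. So $\|R(-1)w\|_\HS\le C$ and
\begin{equation}\label{Ybound}
  \|Y\|_\HS^2\le C\int\la x\ra^{-6}\big(\la E\ra+\Gamma(x)\big)^2dx .
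\end{equation}
Since $\|G\|,\|G^{+0}\|\le1/\ep$, we obtain the crude bounds $\|M\|\le C/\ep$ and
$\bE\|Gw\|_\HS^8\le C(\la E\ra/\ep)^8$. By the Schwarz inequality, every negligible event
$\mathcal B$ satisfies
\begin{equation}\label{crude}
  \bE\,1_{\mathcal B}\,(1+\|M\|)^2(1+\|Gw\|_\HS)^4\le C\ep^{40}\la E\ra^4 .
\end{equation}

\section{Error Estimate}

In this section we prove that an obstacle scatters the incident wave as if it were alone.

\begin{lemma}\label{L:error}
For every $T>0$,
\begin{equation}\label{smooth}
  \int_0^{T/\ep}\bE\la\psi_t,\Gamma\psi_t\ra\,dt
  =\varrho\int_0^{T/\ep}\!\!\int\bE\|w_y\psi_t^{+y}\|^2\,dy\,dt\les1 .
\end{equation}
If $u_0\ne0$, then
\begin{equation}\label{replace}
  \varrho\int_0^{T/\ep}\!\!\int\bE\big\|w_y\psi_t^{+y}-\Omega_yw_y\psi_t\big\|^2\,dy\,dt\les\ep^{1/5}.
\end{equation}
\end{lemma}

The proof rests on two estimates at a fixed energy. Put $\delta=\ep^{2/5}$.

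\begin{lemma}[A priori bounds]\label{L:apriori}
Let $0<\kappa<\frac12$. For each $E\in\R$, outside a negligible event,
\begin{equation}\label{ap1}
  \|M\|\le C\ep^{-\kappa}\la E\ra^{1/2}.
\end{equation}
If $u_0\neq0$ and $|E-E_0|\le\delta$, then outside a negligible event also
\begin{equation}\label{ap2}
  \|Gw\|_\HS^2\le C\ep^{-1-2\kappa},\qquad \cN(Gw)\le C\ep^{-2\kappa}.
\end{equation}
\end{lemma}

Up to the factors $\ep^{-\kappa}$, these bounds are the ones that hold in empty space. They are proved
in Section~\ref{S:res}, independently of Sections 3 and 4.

\begin{lemma}[Local law]\label{L:local}
If $u_0\ne0$ and $|E-E_0|\le\delta$, then $\bE\|Q-Q_*\|^2\les\delta^2$.
\end{lemma}

This says that a wave leaving the origin is unlikely to be sent back by the obstacles. It is deduced
from Lemma~\ref{L:apriori} in Section~\ref{S:local}.

The error $M_y-\Omega_y$ is correlated with the intensity of the wave at $y$. We deal with this by
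averaging. For a functional $F(\omega)\ge0$ define
\[
  I_E(F)=\int\bE\,F(\omega-y)\,\|w_yG\psi_0\|^2\,dy .
\]

\begin{lemma}\label{L:avg}
We have $I_E(F)\le C\ep^{-3}\,\bE F\|Gw\|_\HS^2$. If $u_0\ne0$ and $F$ is invariant under rotations
about the origin, then $I_E(F)\le C\ep^{-1}\,\bE F\|Gw\|_\HS^2$.
\end{lemma}

\begin{proof}
Let $n=|\hat\psi_0|^2$. Plancherel's theorem gives
$\int|\la f,U_y^*\psi_0\ra|^2dy=\la f,n(P)f\ra$. By translation invariance of the law of $\omega$,
\[
  I_E(F)=\bE\,F\int\|wGU_y^*\psi_0\|^2dy=\bE\,F\tr\big(wG\,n(P)\,G^*w\big)
  \le\|n\|_\infty\,\bE F\|Gw\|_\HS^2 .
\]
By \eqref{hyp}, $n(p)\le C\ep^{-3}\la(p-u_0)/\ep\ra^{-4}$, which proves the first claim. If $F$ is rotation
invariant, the expected trace does not change when $n$ is rotated. So $n$ may be replaced by its mean
over spheres centered at the origin. On a sphere of radius at most $|u_0|/2$ we have $n\le C\ep$. On a
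larger sphere the surface integral of $n$ is at most $C\ep^{-1}$. Thus all the means are at most
$C\ep^{-1}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:error}]
The equality in \eqref{smooth} is the Mecke formula. We have
$\int_0^\infty e^{izt}\psi_t\,dt=-iG\psi_0$, and likewise for $\psi_t^{+y}$. By Plancherel's theorem in
time and \eqref{addone}, the left sides of \eqref{smooth} and \eqref{replace} are bounded by
\[
  C\ep\int_\R I_E(\|M\|^2)\,dE\qquad\text{and}\qquad C\ep\int_\R I_E(\|M-\Omega\|^2)\,dE ,
\]
respectively.

Let $m(E)=\min(\la E\ra,\ep^{-2})$. For $\la E\ra>\ep^{-2}$ we use $\|M\|\le C/\ep$. For
$\la E\ra\le\ep^{-2}$ we use \eqref{ap1}, and bound the contribution of the exceptional event by
Lemma~\ref{L:avg} and \eqref{crude}. Since $I_E(1)=\|w\|^2\,\bE\|G\psi_0\|^2$, this gives
\begin{equation}\label{IE}
  I_E(1+\|M\|^2)\les m(E)\,\bE\|G\psi_0\|^2+\ep^{37}\la E\ra^4\,1_{\la E\ra\le\ep^{-2}} .
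\end{equation}
The last term has integral $O(\ep^{27})$. For the first term we use
\[
  \int_\R\|Gf\|^2dE=\frac\pi\ep\|f\|^2,\qquad (E_0-z)G\psi_0=\psi_0-G(H-E_0)\psi_0 .
\]
By the first identity, the window $|E-E_0|\le\delta$ contributes at most $C/\ep$. By both identities and
\eqref{energy},
\[
  \int_{|E-E_0|>\delta}m(E)\,\bE\|G\psi_0\|^2dE
  \le C\int_{|E-E_0|>\delta}\frac{m(E)\,dE}{|E-E_0|^2}
  +C\sup_{|E-E_0|>\delta}\frac{m(E)}{|E-E_0|^2}\le C\delta^{-2}.
\]
This proves \eqref{smooth}. It also shows that the energies outside the window contribute
$\les\ep\delta^{-2}=\ep^{1/5}$ to \eqref{replace}.

Inside the window we apply Lemma~\ref{L:avg} to the rotation invariant functional $\|M-\Omega\|^2$.
By \eqref{diff}, Lemma~\ref{L:apriori}, \eqref{crude} and Lemma~\ref{L:local},
\[
  I_E(\|M-\Omega\|^2)\le C\ep^{-1}\,\bE\|M-\Omega\|^2\|Gw\|_\HS^2
  \les\ep^{-2}\,\bE\|Q-Q_*\|^2+\ep^{39}\les\ep^{-2}\delta^2 .
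\]
So the window contributes $\les\ep^{-1}\delta^3=\ep^{1/5}$.
\end{proof}

\section{Proof of the local law}\label{S:local}

Here we prove Lemma~\ref{L:local}. Throughout the section, $u_0\ne0$ and $|E-E_0|\le\delta$.

\subsection{The fluctuation}

By \eqref{addone}, adding an obstacle at $y$ changes $Q$ by $-wGw_y\,v_yM_y\,w_yGw$. The operators
$wGw_y$ and $w_yGw$ are transposes of each other, so this change has Hilbert--Schmidt norm at most
$\lambda\|M_y\|\,\|wGw_y\|_\HS^2$. We apply \eqref{poinc} and translate the configuration by $-y$ under the
expectation:
\begin{equation}\label{var}
  \bE\|Q-\bE Q\|_\HS^2\le C\ep\int\bE\|M\|^2\|w_{-y}Gw\|_\HS^4\,dy
  =C\ep\,\bE\|M\|^2\cN(Gw)^4\les\ep .
\end{equation}
The last step uses Lemma~\ref{L:apriori}, with \eqref{Nbound} and \eqref{crude} on the exceptional event.

Let $\bar M=\bE M$, and let $(Q',M')$ be an independent copy of $(Q,M)$. Since $M-M'=M(Q'-Q)vM'$, the bounds
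\eqref{ap1}, $\|M\|\le C/\ep$ and \eqref{var} give
\begin{equation}\label{varM}
  \|\bar M\|\les1,\qquad \bE\|M-\bar M\|^2\le\bE\|M-M'\|^2\les\ep .
\end{equation}

\subsection{The mean}

The operator $\bE G$ commutes with translations, so it is a bounded Fourier multiplier $g(P)$. Let
$f\in C_c^\infty$ and $f'\in L^2$. Take the expectation of
\[
  \la f,f'\ra=\la(H_0-\bar z)f,Gf'\ra+\sum_{y\in\omega}\la f,V_yGf'\ra .
\]
The sum is absolutely integrable because $\int\|V_yf\|\,dy<\infty$. By \eqref{mecke} and \eqref{addone},
its expectation is
\[
  \varrho\int\bE\,\la w_yf,\,v_yM_y\,w_yGf'\ra\,dy .
\]
Now replace $M_y$ by its mean $U_y\bar MU_y^*$. By the Schwarz inequality and \eqref{varM}, the error is at most
\[
  \varrho\,\Big(\bE\|M-\bar M\|^2\int\|w_yf\|^2dy\Big)^{1/2}
  \Big(\bE\int\|w_yGf'\|^2dy\Big)^{1/2}\les\ep^{1/2}\|f\|\,\|f'\| .
\]
By \eqref{avg}, the remaining term is $\varrho\la f,\tau(P)g(P)f'\ra$, where
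$\tau(p)=\la we_p,v\bar Mwe_p\ra$. Hence, for almost every $p$,
\begin{equation}\label{sce}
  \big|\big(p^2/2-z+\varrho\tau(p)\big)g(p)-1\big|\les\ep^{1/2}.
\end{equation}

The function $\tau$ is radial, because $\bar M$ commutes with rotations. It satisfies $\im\tau\le0$,
because $vM=v-vwG^{+0}wv$. Also $|\tau|+|\nabla\tau|\les1$ by \eqref{varM}. Let $\tau_E$ be its value on the
sphere $p^2=2E$, and set $\zeta=z-\varrho\tau_E$. Then $\im\zeta\ge\ep$ and $|\zeta-E|\les\ep$. Since $E$ is
bounded away from zero,
\[
  |\tau(p)-\tau_E|\les\big||p|-\sqrt{2E}\big|\le C|p^2/2-E|\les|p^2/2-\zeta| .
\]
Thus the ratio of $p^2/2-z+\varrho\tau(p)$ to $p^2/2-\zeta$ differs from $1$ by $\les\ep$, and \eqref{sce} yields
\[
  \Big|g(p)-\frac1{p^2/2-\zeta}\Big|\les\frac{\ep^{1/2}}{|p^2/2-\zeta|}.
\]
For any multiplier $b$ we have $\|wb(P)w\|\le C\min(\|b\|_1,\|b\|_\infty)$. We use the first bound on the ball
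$p^2\le4E_0+2$, where $|p^2/2-\zeta|^{-1}$ has integral $O(|\log\ep|)$, and the second bound outside
this ball. We obtain
\[
  \|\bE Q-wR(\zeta)w\|\les\ep^{1/2}.
\]
Finally, the kernels \eqref{kernel} at $\zeta$ and at $E_0+i0$ differ by at most $C|\zeta-E_0|$ everywhere.
Hence $\|wR(\zeta)w-Q_*\|\les\delta$. Together with \eqref{var}, this proves Lemma~\ref{L:local}. \qed

\section{Estimates on the resolvent}\label{S:res}

It remains to prove Lemma~\ref{L:apriori}. We first remove the distant obstacles and increase the
imaginary part of $z$ slightly, which makes the potential a small perturbation. Fix
$0<\kappa<\frac12$ and $E\in\R$, and set
\[
  r=\ep^{-1/4},\qquad \ell=\ep^{-3},\qquad \eta=\ep^{1-\kappa}\la E\ra^{1/2},\qquad
  \omega_\ell=\{y\in\omega:|y|\le\ell\}.
\]

\subsection{A random matrix bound}

For a bounded function $f\in L^2(\R^3)$ define
\[
  \theta(f)=\sup|f|+\varrho^{1/2}\|f\|_2+\varrho\|\hat f\|_\infty .
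\]
Let $B_f$ and $B_f^+$ be the matrices with entries $f(y-y')$, indexed by $\omega_\ell$ and by
$\omega_\ell\cup\{0\}$, respectively.

\begin{lemma}\label{L:matrix}
For $m=2,4,8,\dots$ we have $\bE\|B_f^+\|^m\le C_m\ell^3\theta(f)^m$.
\end{lemma}

\begin{proof}
We may assume that $\theta(f)\le1$. Taking Hermitian and anti-Hermitian parts, we may also assume that
$f(-x)=\overline{f(x)}$. Write $B=B_f$. Adding a point $y$ turns $B$ into
\[
  B^{+y}=\begin{pmatrix}B&b_y\\ b_y^*&f(0)\end{pmatrix},\qquad b_y=\big(f(y'-y)\big)_{y'\in\omega_\ell}.
\]
By \eqref{tail} with $\phi=\frac12|f(\cdot-y)|^2$, all moments of $\|b_y\|$ are bounded uniformly in $y$. Since
$\|B_f^+\|\le\|B\|+\|b_0\|+1$, it suffices to prove that $\bE\tr B^m\le C_m\ell^3$. By the Mecke formula,
\[
  \bE\tr B^m=\varrho\int_{|y|\le\ell}\bE\big[(B^{+y})^m\big]_{yy}\,dy .
\]
For $m=2$ the matrix element is $f(0)^2+\|b_y\|^2$, and the claim follows.

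Let $m\ge4$. The matrix element is a sum of at most $2^m$ products of factors $f(0)$ and
$\la b_y,B^jb_y\ra$. If we give these factors the degrees $1$ and $j+2$, every product has degree $m$. Define
$s$ by $s^m=1+\|b_y\|^m+\la b_y,B^{m-2}b_y\ra$. H\"older's inequality for the spectral measure of $b_y$ gives
\[
  |\la b_y,B^jb_y\ra|\le\la b_y,B^{m-2}b_y\ra^{\frac j{m-2}}\,\|b_y\|^{2-\frac{2j}{m-2}}\le s^{j+2}.
\]
Hence the matrix element is at most $2^ms^m$. Next, $\varrho\int_{\R^3}b_yb_y^*\,dy=B_{f_2}$, where
$f_2=\varrho f*f$. This function has the same symmetry as $f$, and $\theta(f_2)\le\theta(f)^2\le1$. As
$B^{m-2}\ge0$, we may extend the $y$ integral of $\la b_y,B^{m-2}b_y\ra$ to $\R^3$. By the inequalities of
H\"older and Young for traces,
\[
  \bE\tr B^m\le C_m\ell^3+2^m\,\bE\tr\big(B^{m-2}B_{f_2}\big)
  \le C_m\ell^3+\tfrac12\,\bE\tr B^m+C_m\,\bE\tr B_{f_2}^{m/2}.
\]
All these expectations are finite. The claim for $m$ thus follows from the claim for $m/2$.
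\end{proof}

\subsection{The Birman--Schwinger operator}

We begin by excluding large clusters. Let $\phi(x)=\la x/r\ra^{-4}$ and
$\Phi(x)=\sum_{y\in\omega}\phi(x-y)$. Since $\varrho\int\phi\le\ep^{1/5}$, the bound \eqref{tail} shows that
\[
  \mathcal A=\big\{\Phi(n)\le600(1+|n|/\ell)\ \text{ for all }n\in\mathbb Z^3\big\}
\]
fails with probability at most $C\ell^3\ep^{120}$, which is negligible. On $\mathcal A$ we have, for all $x$,
\begin{equation}\label{cluster}
  \Gamma(x)\le\Phi(x)\le K(1+|x|/\ell),\qquad \sum_{y\in\omega_\ell\cup\{0\}}\phi(x-y)\le K .
\end{equation}
The last bound follows from the first if $|x|\le\ell$. Otherwise we project $x$ onto this ball, which only
increases the sum. Define
\[
  \gamma=\Big(\sum_{y\in\omega_\ell\cup\{0\}}w_y^2\Big)^{1/2},\qquad\text{so that}\quad
  w\le\gamma\le K\ \text{ on }\mathcal A .
\]

\begin{lemma}\label{L:BS}
There is an absolute constant $K_0$ with the following property. For each $\zeta=E+is$ with $s\ge\eta$, we have
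$\|\gamma R(\zeta)\gamma\|\le K_0$ on $\mathcal A$, except on an event of probability at most $C\ep^{101}$.
\end{lemma}

\begin{proof}
Split the kernel \eqref{kernel} at $|x|=r$. The inner part is bounded by $k(x)=|x|^{-1}1_{|x|\le r}$. The
convolution $k*w^2$ is bounded by $K$, and by $Kr^2|x|^{-8}$ for $|x|\ge2r$. So $k*w^2\le K\phi$. By Schur's test
with the weight $\gamma$ and \eqref{cluster}, the inner part contributes at most $\sup(k*\gamma^2)\le K$.

Let $f$ be the outer part of the kernel. Since
$\im\sqrt{2\zeta}\ge s/\sqrt{2|\zeta|}\ge\frac12\ep^{1-\kappa}$, we have
\[
  \sup|f|\le r^{-1},\qquad \|f\|_2^2\le K\ep^{\kappa-1},\qquad \|\hat f\|_\infty\le s^{-1}+Kr^2 .
\]
Hence $\theta(f)\le C\ep^{\kappa/2}$, and the same holds for all translates of $f$. Let $A$ be convolution with
$f$. Define an operator $D$ from $L^2$ to vector-valued $L^2$ functions by
\[
  (D\psi)_y(x)=w(x)\psi(x+y),\qquad y\in\omega_\ell\cup\{0\}.
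\]
Then $D^*D=\gamma^2$, so $\|\gamma A\gamma\|=\|DAD^*\|$ by the polar decomposition. The operator $DAD^*$ has the
matrix-valued kernel $w(x)B^+_{f(\cdot+x-x')}w(x')$. Therefore
\[
  \|\gamma A\gamma\|^2\le\iint w(x)^2w(x')^2\,\big\|B^+_{f(\cdot+x-x')}\big\|^2\,dx\,dx' .
\]
Minkowski's inequality and Lemma~\ref{L:matrix} give
$\bE\|\gamma A\gamma\|^m\le C_m\ep^{-9+\kappa m/2}$. Choosing $m\ge220/\kappa$, we conclude that
$\|\gamma A\gamma\|\le1$ except with probability $C\ep^{101}$.
\end{proof}

We now fix $\lambda_*$ by requiring also $\lambda_*K_0\le\frac12$. This choice does not depend on $\kappa$, $\varrho_0$,
$u_0$ or $T$.

\subsection{Proof of Lemma \ref{L:apriori}}

Let $s_j=2^j\eta$ and $\zeta_j=E+is_j$ for $0\le j\le j_*$, where $j_*$ is the first index with $s_{j_*}\ge1$. Then
$j_*\le C|\log\ep|$. Outside a negligible event, $\mathcal A$ occurs and the bound of Lemma~\ref{L:BS} holds at every
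$\zeta_j$. The rest of the proof is deterministic.

Let $U$ be either $V_{\omega_\ell}$ or $V_{\omega_\ell}+V_0$, and let $G_U(\zeta)=(H_0+U-\zeta)^{-1}$. All statements about
$L^4$ norms below are made only for $u_0\neq0$ and $|E-E_0|\le\delta$.

\medskip\noindent\emph{Step 1. Bounds at $\zeta_0$.}
Write $U=\gamma u\gamma$ with $|u|\le\lambda$. With $R=R(\zeta_0)$ we have
\begin{equation}\label{kato}
  G_U(\zeta_0)=R-R\gamma\,u\,(1+\gamma R\gamma\,u)^{-1}\gamma R ,
\end{equation}
and the inverse has norm at most $2$. Hence
$\|wG_U(\zeta_0)w\|\le\|\gamma G_U(\zeta_0)\gamma\|\le2K_0$.

The Ward identity, combined with Lemma~\ref{L:BS} and with \eqref{krs}, gives
\[
  \|R(\zeta_j)\gamma\|^2\le K_0/s_j,\qquad
  \|R(\zeta_j)\|_{2\to4}^2=\|R(\zeta_j)R(\zeta_j)^*\|_{4/3\to4}\le C/s_j .
\]
So every term on the right side of
\[
  R(\zeta_0)\gamma=R(\zeta_{j_*})\gamma-i\sum_{j<j_*}s_j\,R(\zeta_{j+1})R(\zeta_j)\gamma
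\]
has bounded norm from $L^2$ to $L^4$. Thus $\|R\gamma\|_{2\to4}\le C|\log\ep|$. By transposition, the same bound holds
for $\|\gamma R\|_{4/3\to2}$. Now \eqref{kato} and \eqref{krs} give
$\|G_U(\zeta_0)\|_{4/3\to4}\le C|\log\ep|^2$.

\medskip\noindent\emph{Step 2. From $\zeta_0$ to $z$.}
For real $a$,
\[
  \Big|\frac1{a-i\ep}-\frac1{a-i\eta}\Big|\le\frac\eta\ep\,\im\frac1{a-i\eta}.
\]
By the spectral theorem and the Schwarz inequality,
\[
  \big|\la f,(G_U(z)-G_U(\zeta_0))f'\ra\big|\le\frac\eta\ep\,
  \la f,\im G_U(\zeta_0)f\ra^{1/2}\,\la f',\im G_U(\zeta_0)f'\ra^{1/2}.
\]
Therefore Step 1 implies
\begin{equation}\label{trunc}
  \|wG_U(z)w\|\le C\ep^{-\kappa}\la E\ra^{1/2},\qquad \|G_U(z)\|_{4/3\to4}\le C\ep^{-2\kappa}.
\end{equation}

\medskip\noindent\emph{Step 3. The distant obstacles.}
We have $|V_\omega-V_{\omega_\ell}|\le C\la x\ra/\ell$. For $|x|\ge\ell/2$ this follows directly from \eqref{cluster}. For
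$|x|\le\ell/2$ it follows from \eqref{cluster} and the bound $|V_y(x)|\le(2/\ell)w_y(x)^2$, valid for $|y|>\ell$.

Let $f=G_U(z)\la x\ra^{-1}f'$ with $\|f'\|=1$. Then $\|f\|\le1/\ep$. Since $U$ is bounded, pairing the equation for $f$
with $f$ gives $\|\nabla f\|\le C\la E\ra^{1/2}/\ep$. For each coordinate $x_i$,
\[
  x_if=G_U(z)\big(x_i\la x\ra^{-1}f'-\partial_if\big),
\]
as one sees by commuting $H_0$ with $x_i\la x/n\ra^{-1}$ and letting $n\to\infty$. So
$\|\la x\ra f\|\le C\la E\ra^{1/2}\ep^{-2}$. Let $\widetilde G$ be $G$ or $G^{+0}$, according to the choice of $U$. Then
$(G_U(z)-\widetilde G)\la x\ra^{-1}f'=\widetilde G(V_\omega-V_{\omega_\ell})f$, and hence
\begin{equation}\label{far}
  \big\|(\widetilde G-G_U(z))\la x\ra^{-1}\big\|\le C\ep^{-3}\ell^{-1}\la E\ra^{1/2}=C\la E\ra^{1/2}.
\end{equation}

\medskip\noindent\emph{Step 4. Conclusion.}
The bounds \eqref{trunc} and \eqref{far} for $U=V_{\omega_\ell}+V_0$ prove \eqref{ap1}.

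For \eqref{ap2}, take $U=V_{\omega_\ell}$ and $A=G_U(z)\la x\ra^{-1}$. Since $\la x\ra^{-1}\in L^4$, H\"older's inequality,
\eqref{trunc} and the Ward identity give
\[
  \|A\|_{2\to4}\le C\ep^{-2\kappa},\qquad
  \|A\|^2\le\ep^{-1}\big\|\la x\ra^{-1}G_U(z)\la x\ra^{-1}\big\|\le C\ep^{-1-2\kappa}.
\]
By \eqref{Ybound} and \eqref{cluster} we have $\|Y\|_\HS\le C$. Thus \eqref{Y} and \eqref{far} show that
$\|Gw-AY\|_\HS\le C$. Both bounds in \eqref{ap2} now follow, the second by \eqref{Nbound}. \qed

\section{The Limit of the Wigner Transform}

Fix $\xi\in\R^3$ and put $k=\ep\xi$. For a bounded function $a$ on $\R^3$ define
\[
  \Op(a)=e^{ik\cdot x/2}a(P)e^{ik\cdot x/2}=e^{ik\cdot x}a(P+k/2)=a(P-k/2)e^{ik\cdot x}
\]
and
\[
  \nu_T^\ep(a)=\bE\la\psi_{T/\ep},\Op(a)\psi_{T/\ep}\ra,\qquad
  \nu_T(a)=\int e^{i\xi\cdot X}a(V)\,dF_T .
\]
Both functionals are bounded by $\|a\|_\infty$. The first is the pairing of $e^{i\xi\cdot X}a(V)$ with the expected Wigner
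transform. We will prove that
\begin{equation}\label{goal}
  \lim_{\ep\to0}\nu_T^\ep(a)=\nu_T(a)\qquad\text{for all }T\ge0,\ a\in C_0(\R^3).
\end{equation}
For $T=0$ this holds because $\|(a(P+k/2)-a(u_0))\psi_0\|\to0$.

\subsection{The collision operator}

Let $u_0\ne0$. For every $p\in\R^3$ set
\[
  \widetilde\varphi_p=w^{-1}\Omega we_p,\qquad f_p=V_0\widetilde\varphi_p\in L^1\cap L^2 .
\]
Then $\widetilde\varphi_p=e_p-R(E_0+i0)f_p$, and $\widetilde\varphi_p=\varphi_p$ if $|p|=|u_0|$. Define
\[
  \cL a(p)=\frac{4\pi}{(2\pi)^3}\int\delta(q^2-u_0^2)\,|\hat f_p(q)|^2\,\big(a(q)-a(p)\big)\,dq .
\]
The function $\hat f_p(q)=\la we_q,v\Omega we_p\ra$ is bounded and continuous, and it tends to zero as $p\to\infty$. So $\cL$
is a bounded operator on $C_0(\R^3)$. On the sphere $|p|=|u_0|$, which carries $F_T$, it is the collision operator with kernel
\eqref{cross}. With $S_Ta(p)=e^{iT\xi\cdot p}a(p)$, equation \eqref{boltz} therefore gives
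\begin{equation}\label{mild}
  \nu_T(a)=\nu_0(S_Ta)+\varrho_0\int_0^T\nu_s(\cL S_{T-s}a)\,ds .
\end{equation}

\begin{lemma}\label{L:coll}
For $a\in C_c^\infty$ and $p\in\R^3$ we have
$\la\widetilde\varphi_p,i[V_0,a(P)]\widetilde\varphi_p\ra=\cL a(p)$.
\end{lemma}

\begin{proof}
We may take $a$ real. Since $\im R(E_0+i0)=2\pi\delta(P^2-u_0^2)$, the left side equals
\[
  -2\im\la f_p,a(P)\widetilde\varphi_p\ra
  =-2a(p)\im\la f_p,e_p\ra+\frac{4\pi}{(2\pi)^3}\int\delta(q^2-u_0^2)|\hat f_p(q)|^2a(q)\,dq .
\]
This identity also holds for $a\equiv1$. In that case its left side vanishes, because $V_0$ is real. This determines
$\im\la f_p,e_p\ra$ (the optical theorem) and proves the lemma.
\end{proof}

\subsection{Proof of (\ref{goal}) for $u_0\neq0$}

Let $a\in C_c^\infty$, and put $a_t=S_{T-\ep t}\,a$ and $O_t=\Op(a_t)$ for $0\le t\le T/\ep$. The functions $a_t$ form a
bounded family in $C_c^\infty$. Since $[H_0,\Op(a_t)]=\ep\Op(\xi\cdot p\,a_t)$, we have
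$\partial_tO_t+i[H_0,O_t]=0$. Write
\[
  i[V_0,O_t]=wB_tw,\qquad i[V_0,a_t(P)]=wB_t^0w .
\]
The operators $w^{\pm1}a_t(P+p)w^{\mp1}$ are bounded and Lipschitz in $p$. This follows from Schur's test, since
$a_t(P)$ has a Schwartz kernel and $w(x)/w(x')\le K\la x-x'\ra^4$. Also $|v(x)(e^{ik\cdot x}-1)|\le C\ep$. Hence
\begin{equation}\label{B}
  \|B_t\|\le C,\qquad \|B_t-B_t^0\|\le C\ep .
\end{equation}
As $U_y^*O_tU_y=e^{ik\cdot y}O_t$, we have $i[V_y,O_t]=e^{ik\cdot y}U_ywB_twU_y^*$.

The Heisenberg equation now reads
\begin{equation}\label{heis}
  \nu_T^\ep(a)-\nu_0^\ep(S_Ta)=\int_0^{T/\ep}\bE\sum_{y\in\omega}\la\psi_t,i[V_y,O_t]\psi_t\ra\,dt .
\end{equation}
To justify it, differentiate $\la\psi_t,\chi_nO_t\chi_n\psi_t\ra$, where $\chi_n=\chi(x/n)$ is a smooth cutoff, and let
$n\to\infty$. The terms containing $[H_0,\chi_n]$ are $O(1/n)$. The terms containing the potential are dominated by
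$C\|w_y\psi_t\|^2$, which is summable and integrable by \eqref{smooth}.

By the Mecke formula, the right side of \eqref{heis} equals
\[
  \varrho\int_0^{T/\ep}\!\!\int e^{ik\cdot y}\,
  \bE\la wU_y^*\psi_t^{+y},\,B_t\,wU_y^*\psi_t^{+y}\ra\,dy\,dt .
\]
We replace $wU_y^*\psi_t^{+y}$ by $\Omega wU_y^*\psi_t$ in both places. The error is $o(1)$ by the Schwarz inequality,
\eqref{replace}, and the identity
\[
  \varrho\int_0^{T/\ep}\!\!\int\|w_y\psi_t\|^2\,dy\,dt=\varrho_0T\|w\|^2 .
\]
The wave function no longer depends on $y$, so we can do the $y$ integral by \eqref{avg}. The result is
\[
  \varrho\int_0^{T/\ep}\nu^\ep_{\ep t}(b_t)\,dt,\qquad
  b_t(p)=\la\Omega we_{p+k/2},\,B_t\,\Omega we_{p-k/2}\ra .
\]
We have $\|we_{p\pm k/2}-we_p\|\le C\ep$. By \eqref{B} and Lemma~\ref{L:coll}, it follows that
$\|b_t-\cL a_t\|_\infty\le C\ep$. Thus
\begin{equation}\label{mildeps}
  \nu_T^\ep(a)=\nu_0^\ep(S_Ta)+\varrho_0\int_0^T\nu_s^\ep(\cL S_{T-s}a)\,ds+o(1).
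\end{equation}
Each term is bounded by $C\|a\|_\infty$, so \eqref{mildeps} extends by density to every $a\in C_0(\R^3)$.

Subtract \eqref{mild} from \eqref{mildeps}. By Fatou's lemma and induction on $n\ge0$, we get for all $T$ and $a$
\[
  \limsup_{\ep\to0}|\nu_T^\ep(a)-\nu_T(a)|\le2\|a\|_\infty\frac{(\varrho_0\|\cL\|T)^n}{n!}.
\]
Letting $n\to\infty$ proves \eqref{goal}.

\subsection{Proof of (\ref{goal}) for $u_0=0$}

Here we must show that the particle stays at rest. Pair $H\psi_t$ with $\chi_n^2\psi_t$, integrate by parts and let
$n\to\infty$. This gives
\[
  \tfrac12\|\nabla\psi_t\|^2\le\|H\psi_0\|+\lambda\la\psi_t,\Gamma\psi_t\ra .
\]
By \eqref{energy} and \eqref{smooth}, every interval $I\subset[0,2T/\ep]$ of length at least $\ep^{-1/4}$ satisfies
\begin{equation}\label{slow}
  \frac1{|I|}\int_I\bE\|\nabla\psi_s\|\,ds\les\ep^{1/8}.
\end{equation}
Let $t=T/\ep$. The continuity equation for $|\psi_s|^2$ and \eqref{slow} give
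\[
  \bE\big|\la\psi_t,e^{ik\cdot x}\psi_t\ra-\la\psi_0,e^{ik\cdot x}\psi_0\ra\big|
  \le|k|\int_0^t\bE\|\nabla\psi_s\|\,ds\to0 .
\]
For $a\in C_c^\infty$ and any $s$ we also have
\[
  \|(a(P+k/2)-a(0))\psi_t\|\le C\big(\ep+\|\nabla\psi_s\|+|t-s|\,\|H\psi_0\|\big).
\]
Average this over $s\in[t,t+\ep^{-1/4}]$. By \eqref{slow} and \eqref{energy}, the expectation of the left side tends to
zero. Hence $\nu_T^\ep(a)\to a(0)\int e^{i\xi\cdot X}|h(X)|^2dX=\nu_T(a)$. The case $a\in C_0$ follows by density.

\subsection{Proof of the Main Theorem}

By Lemma~\ref{L:volume} it suffices to consider $\psi_{T/\ep}$. Let $g_\ep$ be the Gaussian in $V$ used in the Husimi
function. For $a\in C_0(\R^3)$ we have $\|a*g_\ep-a\|_\infty\to0$, so \eqref{goal} gives
\[
  \int e^{i\xi\cdot X}a(V)\,\bE H^{(\ep,\mu)}_{\psi_{T/\ep}}\,dX\,dV
  =e^{-\ep^{2\mu}\xi^2/4}\,\nu_T^\ep(a*g_\ep)\longrightarrow\nu_T(a).
\]
Every $J\in C_c^\infty(\R^6)$ can be written as $\int e^{i\xi\cdot X}a_\xi(V)\,d\xi$ with
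$\int\|a_\xi\|_\infty d\xi<\infty$. Dominated convergence proves the theorem for such $J$. Since
$\bE H^{(\ep,\mu)}_{\psi_{T/\ep}}$ and $F_T$ are probability measures, the convergence extends to all bounded continuous
$J$. \qed

\end{document}
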